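\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\title{A gluing theorem for the Huneke--Wiegand property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
Garc\'ia-S\'anchez and Leamer asked whether the Huneke--Wiegand property, for ideals with arbitrarily many generators, is preserved by gluing numerical semigroups. For any two symmetric semigroups with this property, we prove that all but finitely many of their gluings have it, with an explicit bound on the possible exceptions. We also prove that there are no exceptions if one of the two semigroups is free. As a consequence, the Huneke--Wiegand conjecture holds for monomial ideals over every complete intersection numerical semigroup ring of embedding dimension at most seven, and for all ideals of these rings in characteristic zero. We do not decide whether exceptional gluings exist.
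\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Let $R$ be a one-dimensional Gorenstein local domain, and let $M$ be a finitely generated torsion-free $R$-module. Huneke and Wiegand \cite{HW94} conjectured that
\[
M\otimes_R\Hom_R(M,R)
\]
has nonzero torsion unless $M$ is free, and proved this for hypersurfaces. Monomial ideals of numerical semigroup rings became a standard test case. Leamer \cite{Lea12} gave a combinatorial description of the torsion, and Goto, Takahashi, Taniguchi and Truong \cite{GTTT15} treated semigroups of small multiplicity.

The conjecture is now known to fail in general. Pham \cite{Pha26} found a counterexample that is a two-generated monomial ideal over a numerical semigroup ring of embedding dimension $26$. Christensen, Gerko and Iyengar \cite{CGI26} gave another counterexample, together with a proof of the conjecture for ideals over equicharacteristic rings of embedding dimension at most three. It is therefore natural to ask which numerical semigroups satisfy the conjecture, and which constructions preserve it.

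The basic construction is gluing. Let $\Gamma_1,\Gamma_2$ be numerical semigroups, and let $a\in\Gamma_2$ and $b\in\Gamma_1$ be coprime positive integers. The semigroup
\begin{equation}\label{eq:gluing}
\Gamma=a\Gamma_1+b\Gamma_2
\end{equation}
is called a \emph{gluing} of $\Gamma_1$ and $\Gamma_2$. By a theorem of Delorme \cite{Del76}, the complete intersection numerical semigroups are exactly those obtained from copies of $\N$ by repeated gluing.

Garc\'ia-S\'anchez and Leamer \cite{GL13} proved two results on gluings of symmetric semigroups. The conjecture for \emph{two-generated} monomial ideals is preserved by every gluing, and the conjecture for \emph{all} monomial ideals is preserved by gluing with $\N$. The first result covers two-generated monomial ideals over complete intersections, and the second covers all monomial ideals over free semigroups. See \cite{Two26} for recent work on the two-generated case. In \cite[\S4]{GL13}, they asked whether the property is invariant under gluing for ideals with more than two generators.

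In this paper, we answer this question affirmatively for all but finitely many gluings of any given pair of symmetric semigroups, and for all gluings when one factor is free. This falls short of a complete answer; Remark~\ref{rmk:open} describes what is left. Our method is to arrange an ideal of $\Gamma$ into rows, each an ideal of $\Gamma_1$, and to count the failures of inclusion between rows.

\subsection{Definitions and Main Results}
A \emph{numerical semigroup} is a submonoid $\Gamma\subseteq\N=\{0,1,2,\dots\}$ with finite complement. Its \emph{multiplicity} $m(\Gamma)$ is its least positive element, its \emph{Frobenius number} $F(\Gamma)$ is the largest integer outside $\Gamma$, and its \emph{conductor} is $c(\Gamma)=F(\Gamma)+1$. Its \emph{embedding dimension} is its minimal number of generators. It is \emph{symmetric} if $F(\Gamma)-n\in\Gamma$ for every integer $n\notin\Gamma$, or equivalently, if the semigroup ring $k[\Gamma]$ over a field $k$ is Gorenstein.

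We call $\Gamma$ \emph{free} \cite{BC77} if it has positive generators $g_0,\dots,g_r$ such that
\begin{equation}\label{eq:free}
n_jg_j\in\langle g_0,\dots,g_{j-1}\rangle \text{ for }1\le j\le r,
\qquad\text{where } n_j=\frac{\gcd(g_0,\dots,g_{j-1})}{\gcd(g_0,\dots,g_j)}.
\end{equation}

A \emph{relative ideal} of $\Gamma$ is a nonempty set $I\subseteq\Z$ that is bounded below and satisfies $I+\Gamma\subseteq I$. It is \emph{principal} if it is a translate of $\Gamma$. Let $k[I]$ be the span of $\{t^i:i\in I\}$, and let $I^*=\{j\in\Z:j+I\subseteq\Gamma\}$, so that $k[I^*]\cong\Hom_{k[\Gamma]}(k[I],k[\Gamma])$. We say that $\Gamma$ is \emph{Huneke--Wiegand} if $k[I]\otimes_{k[\Gamma]}k[I^*]$ has nonzero torsion for every nonprincipal relative ideal $I$.

For $d\in\Z$, consider the finite set
\[
X_d(I)=\{i\in I: i-d\notin I\}.
\]
We make it a graph by joining $i$ and $i'$ when $|i-i'|\in\Gamma$. We call $I$ \emph{rigid} if $X_d(I)$ is connected for every $d$, where the empty graph counts as connected. A symmetric semigroup is Huneke--Wiegand exactly when all of its rigid relative ideals are principal (Lemma~\ref{lem:torsion}).

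Our first main result describes the rigid ideals of a gluing with a free semigroup. The other factor is arbitrary.

\begin{theorem}\label{thm:free}
Let $\Gamma=a\Gamma_1+b\Gamma_2$ be a gluing in which $\Gamma_2$ is free. Then every rigid relative ideal of $\Gamma$ is a translate of $aA+b\Gamma_2$ for some rigid relative ideal $A$ of $\Gamma_1$.
\end{theorem}

Our second main result replaces freeness by a lower bound on one gluing parameter. The bound involves neither $\Gamma_1$ nor $b$.

\begin{theorem}\label{thm:large}
Let $\Gamma=a\Gamma_1+b\Gamma_2$ be a gluing with
\[
a>4\,m(\Gamma_2)\,c(\Gamma_2).
\]
If every rigid relative ideal of $\Gamma_1$ is principal, then every rigid relative ideal of $\Gamma$ is a translate of $a\Gamma_1+bB$ for some rigid relative ideal $B$ of $\Gamma_2$.
\end{theorem}

Since $\N$ is free and $c(\N)=0$, each theorem contains the result of \cite{GL13} that gluing with $\N$ preserves the Huneke--Wiegand property. Together they give the following.

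\begin{theorem}\label{thm:HW}
A numerical semigroup $\Gamma$ is Huneke--Wiegand in each of the following cases.
\begin{enumerate}
\item $\Gamma$ is a gluing of a symmetric Huneke--Wiegand semigroup and a free semigroup.
\item $\Gamma=a\Gamma_1+b\Gamma_2$ is a gluing of two symmetric Huneke--Wiegand semigroups, and $a>4m(\Gamma_2)c(\Gamma_2)$ or $b>4m(\Gamma_1)c(\Gamma_1)$.
\item $\Gamma$ is a complete intersection of embedding dimension at most $7$.
\end{enumerate}
Moreover, in each case, if $k$ has characteristic zero and $R=k[[\Gamma]]$, then $M\otimes_R\Hom_R(M,R)$ has nonzero torsion for every nonprincipal ideal $M$ of $R$.
\end{theorem}

For fixed $\Gamma_1$ and $\Gamma_2$, the condition in (2) excludes only finitely many pairs $(a,b)$.

\begin{remark}\label{rmk:open}
The semigroup
\[
\Lambda=\langle 10,14,15,21\rangle=5\langle2,3\rangle+7\langle2,3\rangle
\]
is a complete intersection that is not free. It is Huneke--Wiegand by Theorem~\ref{thm:HW}. Since $m(\Lambda)=10$ and $c(\Lambda)=48$, so is every gluing $a\Lambda+b\Lambda$ with $\max(a,b)>1920$.

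Our results do not cover gluings of two nonfree semigroups in which both parameters are small, such as $24\Lambda+29\Lambda$. In particular, they do not cover all complete intersections of embedding dimension $8$ or more.
\end{remark}

It would be interesting to know whether the counting bound in Lemma~\ref{lem:count} remains true when $\Gamma_2$ is any complete intersection. The rest of the proof of Theorem~\ref{thm:free} uses only the symmetry of $\Gamma_2$, so this would remove the restriction on the embedding dimension in Theorem~\ref{thm:HW}(3).

\section{Preliminaries}

We first relate rigidity to torsion. The following is a form of Leamer's criterion \cite{Lea12}.

\begin{lemma}\label{lem:torsion}
Let $I$ be a relative ideal of a symmetric numerical semigroup $\Gamma$. Then $k[I]\otimes_{k[\Gamma]}k[I^*]$ is torsion-free if and only if $I$ is rigid.
\end{lemma}

\begin{proof}
Put $F=F(\Gamma)$. If $j\in I^*$, then $F-j\notin I$, because $F\notin\Gamma$. If $j\notin I^*$, choose $i\in I$ with $i+j\notin\Gamma$. Then $F-i-j\in\Gamma$, so $F-j\in I$. Thus $j\in I^*$ if and only if $F-j\notin I$.

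It follows that the part of the tensor product of degree $F+d$ is spanned by the elements
\[
t^i\otimes t^{F+d-i},\qquad i\in X_d(I).
\]
Its defining relations identify the elements indexed by $i$ and $i+s$ whenever $s\in\Gamma$, $i\in I$ and $i+s-d\notin I$. These pairs are exactly the edges of $X_d(I)$. Hence the dimension in degree $F+d$ is the number of components of $X_d(I)$.

The torsion submodule is the kernel of the multiplication map to $k[t,t^{-1}]$, which sends each of the elements above to $t^{F+d}$. So the torsion vanishes exactly when every $X_d(I)$ has at most one component.
\end{proof}

From now until the end of Section~\ref{sec:large}, we fix a gluing \eqref{eq:gluing} and a rigid relative ideal $I$ of $\Gamma$. Translating $I$ does not affect rigidity. The \emph{rows} and \emph{columns} of $I$ are
\[
I_y=\{x\in\Z:ax+by\in I\},\qquad I^x=\{y\in\Z:ax+by\in I\}.
\]
Each row is a relative ideal of $\Gamma_1$, and each column is a relative ideal of $\Gamma_2$. We have
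\begin{equation}\label{eq:rows}
I_y\subseteq I_{y+s}\quad(s\in\Gamma_2),\qquad I_{y+a}=I_y-b\supsetneq I_y.
\end{equation}
Exchanging the two factors of the gluing exchanges rows and columns.

If $i$ and $i+as_1+bs_2$ lie in $X_d(I)$, with $s_1\in\Gamma_1$ and $s_2\in\Gamma_2$, then so does $i+as_1$. Therefore any two vertices of $X_d(I)$ are joined by a path whose steps lie in $\pm a\Gamma_1$ or $\pm b\Gamma_2$. We use this to pass rigidity from $I$ to a row.

\begin{lemma}\label{lem:projection}
Let $W\subseteq\Z$ be a complete set of residues modulo $a$, let $h\in\Z$, and let $A$ be a relative ideal of $\Gamma_1$. Suppose that
\[
I_y\subseteq A\subseteq I_{y+h}\quad\text{for all }y\in W,
\]
and that both inclusions are equalities for some $y_0\in W$. Then $A$ is rigid.
\end{lemma}

\begin{proof}
Fix $d\in\Z$. Each integer has a unique expression $ax+by$ with $x\in\Z$ and $y\in W$. It lies in $X_{ad-bh}(I)$ if and only if $x\in I_y$ and $x-d\notin I_{y+h}$. By hypothesis, this implies $x\in X_d(A)$. We obtain a map
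\[
X_{ad-bh}(I)\longrightarrow X_d(A),\qquad ax+by\longmapsto x,
\]
and the row $y_0$ shows that it is surjective.

A step by $as_1$ with $s_1\in\Gamma_1$ changes $x$ by $s_1$. A step by $bs_2$ with $s_2\in\Gamma_2$ changes $x$ by an integer multiple of $b$, and $b\in\Gamma_1$. In both cases the two images are equal or adjacent. Hence $X_d(A)$ is connected.
\end{proof}

Our main tool is the set of failed inclusions between rows,
\[
N=\{(y,y')\in\Z^2: I_y\not\subseteq I_{y'}\}.
\]
By \eqref{eq:rows}, it is stable under adding $\pm(a,a)$, and under adding $(s,0)$ or $(0,-s)$ for $s\in\Gamma_2$. The \emph{degree} of $(y,y')$ is $y-y'$. Write $[y,y']$ for the class of $(y,y')$ modulo $\Z(a,a)$, and let $N_d$ be the set of classes of elements of $N$ of degree $d$. Again by \eqref{eq:rows},
\begin{equation}\label{eq:Nd}
|N_d|\le a,\qquad N_a\neq\varnothing,\qquad N_d=\varnothing\ \text{ if }-d\in\Gamma_2.
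\end{equation}
In particular, the degrees occurring in $N$ are bounded below. We make each $N_d$ a graph by joining
\begin{equation}\label{eq:edge}
[y+s,y']\quad\text{and}\quad[y,y'-s]
\end{equation}
whenever $(y,y')\in N$, $s\in\Gamma_2$ and $y+s-y'=d$.

Call $(y,y')\in N$, or its class, \emph{minimal} if neither $(y-s,y')$ nor $(y,y'+s)$ lies in $N$ for any nonzero $s\in\Gamma_2$.

\begin{lemma}\label{lem:connected}
Every graph $N_d$ is connected. If $N_d$ contains a minimal class, then $|N_d|=1$.
\end{lemma}

\begin{proof}
An integer $ax+by$ determines $y$ modulo $a$, and it lies in $X_{bd}(I)$ if and only if $x\in I_y\setminus I_{y-d}$. So there is a surjection
\[
X_{bd}(I)\longrightarrow N_d,\qquad ax+by\longmapsto[y,y-d].
\]
A step in $a\Gamma_1$ does not change the image. Suppose $ax+by$ and $ax+b(y+s)$ both lie in $X_{bd}(I)$, with $s\in\Gamma_2$. Then $x\in I_y\setminus I_{y+s-d}$, so $(y,y+s-d)\in N$, and the two images are joined by an edge \eqref{eq:edge}. This proves the first assertion. The second follows because a minimal class is adjacent to no other class.
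\end{proof}

For a relative ideal $B$ of $\Gamma_2$, its \emph{Ap\'ery set} $\Ap(B)=\{y\in B:y-a\notin B\}$ is a complete set of residues modulo $a$. The next lemma reduces both of our main results to finding one principal column or row.

\begin{lemma}\label{lem:principal}
If some column of $I$ is principal, then $I$ is a translate of $aA+b\Gamma_2$ for a rigid relative ideal $A$ of $\Gamma_1$.
\end{lemma}

\begin{proof}
After translating $I$, we may assume $I^0=\Gamma_2$. For $y\in\Z$, put
\[
\beta(y)=\max\{n\in\Z:y-na\in\Gamma_2\}.
\]
Then $\beta(y+a)=\beta(y)+1$, and $\beta(y+s)\ge\beta(y)$ for $s\in\Gamma_2$. Also $-nb\in I_y$ if and only if $n\le\beta(y)$. Hence
\begin{equation}\label{eq:beta}
\beta(y)>\beta(y')\ \Longrightarrow\ (y,y')\in N.
\end{equation}

We claim that the converse holds. Otherwise, choose $(y,y')\in N$ with $\beta(y)\le\beta(y')$ whose degree $d$ is as small as possible. This pair is minimal, since replacing $y$ by $y-s$, or $y'$ by $y'+s$, preserves the inequality $\beta(y)\le\beta(y')$. By Lemma~\ref{lem:connected}, $N_d=\{[y,y']\}$.

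On the other hand, $-d\notin\Gamma_2$ by \eqref{eq:Nd}, so $\beta(0)=0>\beta(-d)$. By \eqref{eq:beta}, $[0,-d]\in N_d$. The difference $\beta(y)-\beta(y')$ depends only on the class $[y,y']$, so $[0,-d]\ne[y,y']$. This contradiction proves the claim.

Since $\beta$ vanishes on $W=\Ap(\Gamma_2)$, the claim shows that the rows $I_y$ with $y\in W$ are all equal to $A=I_0$. Therefore $I=aA+bW=aA+b\Gamma_2$. Finally, $A$ is rigid by Lemma~\ref{lem:projection} with $h=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}

In this section $\Gamma_2$ is free, with generators $g_0,\dots,g_r$ as in \eqref{eq:free}. We use two standard facts \cite{BC77,RG09}. First, $\Gamma_2$ is symmetric. Second, each element of $\Gamma_2$ has a unique expression $\sum_j k_jg_j$ with $k_0\ge0$ and $0\le k_j<n_j$ for $j\ge1$. Equivalently,
\begin{equation}\label{eq:hilbert}
\sum_{s\in\Gamma_2}t^s=\frac{1}{1-t^{g_0}}\prod_{j=1}^r\bigl(1+t^{g_j}+\dots+t^{(n_j-1)g_j}\bigr).
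\end{equation}

\subsection{Counting failed inclusions}
The set $D=\{d\in\Z:N_d\ne\varnothing\}$ is a relative ideal of $\Gamma_2$. We show that it controls the sizes of all the graphs $N_d$.

\begin{lemma}\label{lem:count}
For every $d\in\Z$,
\[
|N_d|\le\#\{p\in\Ap(D):d-p\in\Gamma_2\}.
\]
\end{lemma}

The proof factors a difference of $n$-th powers over the roots of unity, a device familiar from the study of modules over branched covers; compare \cite{Kno87}.

\begin{proof}
For a graded vector space $U$, write $H(U)=\sum_d(\dim U_d)t^d$. All spaces below have finite-dimensional graded pieces and vanish in sufficiently negative degrees. Inequalities between series are coefficientwise.

Let $V$ be the graded complex vector space whose part of degree $d$ has basis $N_d$. For $s\in\Gamma_2$, define operators of degree $s$ on $V$ by
\[
L_s[y,y']=[y+s,y'],\qquad R_s[y,y']=[y,y'-s].
\]
They all commute, and they satisfy
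\[
L_{s+s'}=L_sL_{s'},\qquad R_{s+s'}=R_sR_{s'},\qquad L_a=R_a.
\]
Let $\Omega$ be the set of nonzero complex numbers that are not roots of unity. For $\gamma\in\Omega$ and $0\le j\le r$, put
\[
V^j(\gamma)=V\Big/\sum_{i=0}^j\bigl(L_{g_i}-\gamma^{g_i}R_{g_i}\bigr)V.
\]
All the operators act on this quotient, and
\begin{equation}\label{eq:twist}
L_s=\gamma^sR_s\ \text{ on }V^j(\gamma)\qquad\text{for all }s\in\langle g_0,\dots,g_j\rangle.
\end{equation}
Let $P=\sum_{p\in\Ap(D)}t^p$. We prove by descending induction on $j$ that
\begin{equation}\label{eq:induction}
H\bigl(V^j(\gamma)\bigr)\le P\prod_{i=j+1}^r\bigl(1+t^{g_i}+\dots+t^{(n_i-1)g_i}\bigr)\qquad\text{for all }\gamma\in\Omega.
\end{equation}

\medskip
\noindent\textbf{The case $j=r$.}
By \eqref{eq:twist}, the two ends of an edge \eqref{eq:edge} agree in $V^r(\gamma)$ up to a nonzero scalar. Since $N_d$ is connected, the part of $V^r(\gamma)$ of degree $d$ is spanned by any single element of $N_d$. In particular, it has dimension at most one, and it is zero if $d\notin D$.

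On $V^r(\gamma)$ we have $L_a=\gamma^aR_a=\gamma^aL_a$, so $L_a=0$. If $d-a\in D$, then some element of $N_d$ lies in the image of $L_a$, so the part of degree $d$ is again zero. Thus $H(V^r(\gamma))\le P$.

\medskip
\noindent\textbf{From $j$ to $j-1$.}
Write $U=V^{j-1}(\gamma)$, $g=g_j$ and $n=n_j$. Let $\zeta_1,\dots,\zeta_n$ be the $n$-th roots of unity, and put
\[
T_i=L_g-\zeta_i\gamma^gR_g.
\]
By \eqref{eq:free} and \eqref{eq:twist},
\[
T_1\cdots T_n=L_{ng}-\gamma^{ng}R_{ng}=0\quad\text{on }U.
\]
So $U$ has the filtration
\[
U\supseteq T_1U\supseteq T_1T_2U\supseteq\dots\supseteq T_1\cdots T_nU=0.
\]
The operator $T_1\cdots T_{i-1}$ maps $U/T_iU$ onto the $i$-th quotient of this filtration. Hence
\begin{equation}\label{eq:filtration}
H(U)\le\sum_{i=1}^n t^{(i-1)g}H(U/T_iU).
\end{equation}

Let $e=\gcd(g_0,\dots,g_{j-1})$. Since $n=e/\gcd(e,g)$, the map $\xi\mapsto\xi^g$ sends the $e$-th roots of unity onto the $n$-th roots of unity. Choose $\xi_i$ with $\xi_i^e=1$ and $\xi_i^g=\zeta_i$. Then $\xi_i\gamma\in\Omega$ and
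\[
U/T_iU=V^j(\xi_i\gamma).
\]
Applying \eqref{eq:induction} to each term of \eqref{eq:filtration} completes the induction.

\medskip
\noindent\textbf{Conclusion.}
The space $V^0(\gamma)$ is the cokernel of a single operator of degree $g_0$ on $V$. Therefore
\[
\dim V_d\le\dim V^0(\gamma)_d+\dim V_{d-g_0}.
\]
Iterating this inequality, and then using \eqref{eq:induction} and \eqref{eq:hilbert}, we get
\[
H(V)\le\frac{H(V^0(\gamma))}{1-t^{g_0}}\le P\sum_{s\in\Gamma_2}t^s.
\]
The lemma follows by comparing coefficients of $t^d$.
\end{proof}

\subsection{Finding a principal column}
We need Lemma~\ref{lem:count} in only one degree.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Put $F=F(\Gamma_2)$. The set $\Ap(D)$ has exactly $a$ elements. One of them is $p=a$, since $N_a\ne\varnothing$ and $N_0=\varnothing$. For this element, $(a+F)-p=F\notin\Gamma_2$. So Lemma~\ref{lem:count} gives
\[
|N_{a+F}|\le a-1.
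\]
Hence there is an integer $y$ with $I_{y+a+F}\subseteq I_y$.

By \eqref{eq:rows}, we can choose $x\in I_{y+a+F}\setminus I_{y+F}$. The column $B=I^x$ then satisfies
\[
y\in B,\qquad y+F\notin B.
\]
Let $y'\in B$. If $y'-y\notin\Gamma_2$, then $F-(y'-y)\in\Gamma_2$ by symmetry, and adding $y'$ gives $y+F\in B$, a contradiction. Thus $B=y+\Gamma_2$ is principal, and Lemma~\ref{lem:principal} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Now let $\Gamma_2$ be arbitrary. Write
\[
m=m(\Gamma_2),\qquad c=c(\Gamma_2),\qquad w=2mc,
\]
and assume $a>2w$. We show that the rows of $I$ are constant on more than half of each period.

\begin{lemma}\label{lem:constant}
After translating $I$ by a multiple of $b$, we have $I_w=I_{w+1}=\dots=I_{a-1}$.
\end{lemma}

\begin{proof}
\noindent\textbf{Minimal classes.}
By Lemma~\ref{lem:connected}, distinct minimal classes have distinct degrees. These degrees are even distinct modulo $m$. Indeed, if $[y,y']\in N_d$ and $n\ge1$, then $N_{d+nm}$ contains the nonminimal class $[y+nm,y']$, so it contains no minimal class.

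There are therefore at most $m$ minimal classes. We write them as $[y_i,y_i+e_i]$. By \eqref{eq:Nd} we have $e_i\notin\Gamma_2$, so $e_i\le c-1$. Since degrees in $N$ are bounded below, each $(y,y')\in N$ is obtained from a minimal pair by adding $(s,-s')$ with $s,s'\in\Gamma_2$. Thus, after translating $(y,y')$ by a multiple of $(a,a)$,
\begin{equation}\label{eq:window}
y\ge y_i\quad\text{and}\quad y'\le y_i+c-1\qquad\text{for some }i.
\end{equation}

\medskip
\noindent\textbf{A short arc.}
Let $J_i$ be the image of the real interval from $y_i$ to $y_i+2c$ in the circle $\mathbb{R}/a\Z$. Define the \emph{position} of a class $[y,y']$ to be the image of $y$ in this circle.

Consider an edge \eqref{eq:edge} of $N_{c+1}$. Its ends have positions $y$ and $y+s=y'+c+1$. By \eqref{eq:window}, we may assume
\[
y_i\le y\le y+s\le y_i+2c.
\]
So the whole interval from $y$ to $y+s$ maps into one arc $J_i$. Taking $s=0$ shows that the position of every vertex lies in some $J_i$.

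The graph $N_{c+1}$ is connected. Hence all of its positions, and all the intervals attached to its edges, lie in a single component $J$ of $\bigcup_iJ_i$. The length of $J$ is at most $2mc=w<a$, so $J$ is an arc with integer endpoints. After translating $I$ by a multiple of $b$, we may assume that $J$ is contained in the image of the interval from $0$ to $w$.

\medskip
\noindent\textbf{Changes of row.}
Suppose $I_y\ne I_{y-1}$. There are two cases.
\begin{itemize}
\item If $(y,y-1)\in N$, then $[y,y-1-c]$ is a vertex of $N_{c+1}$ with position $y$.
\item If $(y-1,y)\in N$, then this pair and $s=c+2\in\Gamma_2$ define an edge of $N_{c+1}$. Its interval runs from $y-1$ to $y+c+1$, and so contains $y$.
\end{itemize}
In both cases $y$ maps into $J$. Therefore $I_y=I_{y-1}$ whenever $w<y<a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Translate $I$ as in Lemma~\ref{lem:constant}, and put $A=I_w$. The set $\{w,\dots,a-1\}$ has $a-w\ge w+1\ge m$ elements; for the last inequality, note that $m=1$ if $c=0$. So this set meets every residue class modulo $m$. Since $I_y\subseteq I_{y+m}$ for all $y$, it follows that
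\[
I_y\subseteq A\ \text{ for }y\le a-1,\qquad A\subseteq I_y\ \text{ for }y\ge w.
\]
Moreover $I_w=I_{2w}=A$, because $2w\le a-1$. Lemma~\ref{lem:projection}, with $W=\{0,\dots,a-1\}$ and $h=y_0=w$, shows that $A$ is rigid.

By hypothesis, $A$ is principal, so $I$ has a principal row. The theorem follows from Lemma~\ref{lem:principal} with the two factors exchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:HW}}

It remains to combine the two theorems and to pass from monomial ideals to arbitrary ideals. The second step is an instance of the principle that rigid modules can be graded; compare \cite{KMV11}. We give a direct proof of the case we need.

\begin{lemma}\label{lem:monomial}
Let $\Gamma$ be symmetric, let $k$ have characteristic zero, and put $R=k[[\Gamma]]$. Let $M$ be a nonzero ideal of $R$ such that $M\otimes_R\Hom_R(M,R)$ is torsion-free. Then $M$ is isomorphic to the completion $k[[I]]$ of $k[I]$ for some relative ideal $I$ of $\Gamma$.
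\end{lemma}

\begin{proof}
Let $K=k((t))$, and let $\ell\colon K\to k$ extract the coefficient of $t^{F(\Gamma)}$. Consider the pairing $(f,g)\mapsto\ell(fg)$ on $K$. The symmetry of $\Gamma$ says that $R^\perp=R$. Consequently
\[
M^\perp=\{g\in K:gM\subseteq R\}\cong\Hom_R(M,R).
\]
Also $M^{\perp\perp}=M$, since $t^nk[[t]]\subseteq M\subseteq k[[t]]$ for large $n$.

The derivation $\theta=t\,\frac{d}{dt}$ preserves $R$. For $\rho\in R$, $f\in M$ and $g\in M^\perp$, we have
\[
\ell\bigl(\theta(\rho f)g\bigr)-\ell\bigl(\theta(f)\rho g\bigr)=\ell\bigl(\theta(\rho)fg\bigr)=0.
\]
So $f\otimes g\mapsto\ell(\theta(f)g)$ defines a $k$-linear functional on $M\otimes_RM^\perp$. By hypothesis, multiplication identifies this tensor product with $MM^\perp\subseteq K$.

Fixing $g\neq0$ and letting $f$ have large order, we see that the functional vanishes on $t^nk[[t]]$ for large $n$. It therefore has the form $h\mapsto\ell(\varphi h)$ for some $\varphi\in K$. This means that
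\[
\theta(f)-\varphi f\in M^{\perp\perp}=M\qquad\text{for all }f\in M.
\]
Taking $f$ of least order in $M$ shows that $\varphi\in k[[t]]$.

Since $k$ has characteristic zero, there is a unit $\varepsilon\in k[[t]]$ with $\theta(\varepsilon)/\varepsilon=\varphi-\varphi(0)$. For $f\in M$,
\[
\theta(f/\varepsilon)=\bigl(\theta(f)-\varphi f+\varphi(0)f\bigr)/\varepsilon\in\varepsilon^{-1}M.
\]
Thus $\varepsilon^{-1}M$ is stable under $\theta$ and contains $t^nk[[t]]$ for large $n$. The operator $\theta$ has the distinct eigenvalues $0,\dots,n-1$ on $k[[t]]/(t^n)$, with the monomials as eigenvectors. Hence $\varepsilon^{-1}M$ is generated by monomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HW}]
We use two results of Delorme \cite{Del76}; see also \cite{RG09}. A gluing of symmetric semigroups is symmetric. A complete intersection numerical semigroup other than $\N$ is a gluing of two complete intersection numerical semigroups whose embedding dimensions add up to its own. In particular, $\Gamma$ is symmetric in all three cases. By Lemma~\ref{lem:torsion}, we must show that its rigid relative ideals are principal.

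In case (1), write $\Gamma=a\Gamma_1+b\Gamma_2$ with $\Gamma_2$ free. By Theorem~\ref{thm:free}, a rigid relative ideal of $\Gamma$ is a translate of $aA+b\Gamma_2$ with $A$ rigid. As $\Gamma_1$ is symmetric and Huneke--Wiegand, $A$ is principal, and hence so is $aA+b\Gamma_2$. Case (2) follows in the same way from Theorem~\ref{thm:large}, after exchanging the factors if necessary.

For case (3), we first observe that a complete intersection of embedding dimension at most three is free. This is clear for $\N$ and for $\langle p,q\rangle$. In embedding dimension three, the semigroup is a gluing $a\langle p,q\rangle+b\N$, and its generators $ap,aq,b$ satisfy \eqref{eq:free} with $n_1=p$ and $n_2=a$.

We now argue by induction on the embedding dimension. Every relative ideal of $\N$ is principal. If the embedding dimension of $\Gamma$ lies between $2$ and $7$, write $\Gamma$ as a gluing of two complete intersections as above. One factor has embedding dimension at most three, so it is free. The other is Huneke--Wiegand by induction. Thus case (1) applies.

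Finally, let $k$ have characteristic zero, and let $M$ be a nonzero ideal of $R=k[[\Gamma]]$ with $M\otimes_R\Hom_R(M,R)$ torsion-free. By Lemma~\ref{lem:monomial}, $M\cong k[[I]]$ for a relative ideal $I$. Since $R$ is flat over $k[\Gamma]$,
\[
M\otimes_R\Hom_R(M,R)\cong\bigl(k[I]\otimes_{k[\Gamma]}k[I^*]\bigr)\otimes_{k[\Gamma]}R.
\]
The torsion submodule of $k[I]\otimes_{k[\Gamma]}k[I^*]$ is graded and of finite length, so it survives this base change. It must therefore be zero. As $\Gamma$ is Huneke--Wiegand, $I$ is principal, and so is $M$.
\end{proof}

\end{document}
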